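\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[The Payne--Rayner inequality in higher dimensions]{A sharp Payne--Rayner inequality for general nonlinearities in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a bounded nonnegative solution of the Dirichlet problem for $-\Delta v=f(v)$ in a bounded open set $\Omega\subset\R^n$, $n\ge3$. Here $f$ is any nonnegative, locally bounded Borel function, with primitive $F$. We prove that
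\[
2n|\mathbb S^{n-1}|\int_\Omega F(v)\dd x\le\int_\Omega\int_\Omega\frac{f(v(x))f(v(y))}{|x-y|^{n-2}}\dd x\dd y .
\]
For every $f$, equality characterizes balls. This is the higher-dimensional form of the planar inequality of Payne--Rayner and Payne--Sperb--Stakgold, and it makes the isoperimetric symmetry method of P.-L.\ Lions work in every dimension. The proof gives an exact formula for the deficit.

For nondecreasing $f$, we prove the corresponding inequality, with the same constant, on every complete nonparabolic manifold of nonnegative Ricci curvature. There equality forces the manifold to be Euclidean.

\bigskip
\noindent\textbf{Keywords}: Payne--Rayner inequality, Coulomb energy, radial symmetry, level sets, Ricci curvature.

\bigskip
\noindent\textbf{Mathematics Subject Classification (2020)}: Primary 35J61; Secondary 35B06, 31B15, 53C21.
\end{abstract}

\maketitle
\tableofcontents

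\section{Introduction and main results}

\subsection{The Payne--Rayner inequality}
Consider the semilinear Dirichlet problem
\begin{equation}\label{eq}
-\Delta v=f(v)\quad\text{in }\Omega,\qquad 0\le v\in H^1_0(\Omega)\cap L^\infty(\Omega),
\end{equation}
in the weak sense. Throughout, $\Omega$ is a bounded open set, $f\colon[0,\infty)\to[0,\infty)$ is a locally bounded Borel function, and
\[
F(s):=\int_0^sf(t)\dd t,\qquad \rho:=f(v)\1_\Omega .
\]
In the plane one has the classical inequality
\begin{equation}\label{planar}
8\pi\int_\Omega F(v)\dd x\le\Bigl(\int_\Omega f(v)\dd x\Bigr)^2 .
\end{equation}
It is due to Payne and Rayner \cite{PR1} for the first eigenfunction, and to Payne, Sperb and Stakgold \cite{PSS} for nonlinear equations. Every radial solution in a disk gives equality, whatever $f$ is. Moreover, the integral on the left is the one that occurs in the Pohozaev identity. Lions \cite{Lions} combined these two facts to prove that all solutions in a disk are radial.

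This paper finds an inequality with the same two properties in dimensions $n\ge3$.

\subsection{Related work}
The search for higher-dimensional versions of \eqref{planar} began with Payne and Rayner \cite{PR2}, who did not regard their own extension as entirely satisfactory. For the first eigenfunction, sharp reverse H\"older inequalities were then found by Kohler-Jobin \cite{KJ} and Chiti \cite{Chiti}. Carroll and Ratzkin \cite{CR} treated extremal Sobolev functions. These results are tied to power nonlinearities.

For general $f$, the planar proof can be repeated in $\R^n$, as in Mossino \cite{Mossino}. It then controls $\int f(t)|\{v>t\}|^{2-2/n}\dd t$, whereas the Pohozaev identity involves $\int F(v)=\int f(t)|\{v>t\}|\dd t$. Because of this mismatch, Lions' method was extended to the $n$-Laplacian \cite{KP}, but to the Laplacian only under a structural restriction on $f$ \cite{Serra}. Lions' symmetry conjecture was recently proved by Zhan \cite{Zhan} by a different method, continuous Steiner symmetrization.

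The work closest to ours is that of Wang and Zhang \cite{WZ} on uniform densities. They prove a sharp $L^2$ Ahlfors--Beurling inequality in $\R^n$. Using the Kohler-Jobin inequality for the torsional rigidity, they also obtain a sharp lower bound for the Newtonian energy of a set. In view of their work, we claim no novelty for constant $f$ in Euclidean space.

\subsection{Motivation and the main results}
The right-hand side of \eqref{planar} is the double integral of $\rho(x)\rho(y)$ against the kernel $1$, which is $|x-y|^{2-n}$ when $n=2$. This suggests replacing the square of the mass by the Coulomb energy
\[
\cE(\rho):=\iint N(x-y)\rho(x)\rho(y)\dd x\dd y,\qquad N(x):=\frac{|x|^{2-n}}{(n-2)|\mathbb S^{n-1}|}.
\]
What is needed is a \emph{lower} bound for $\cE$ that is sharp for radial solutions. The Riesz rearrangement inequality goes in the opposite direction.

\begin{theorem}\label{main}
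Let $n\ge3$, and let $v$ solve \eqref{eq} in $\Omega\subset\R^n$. Then
\begin{equation}\label{ineq}
\int_\Omega F(v)\le\frac{n-2}{2n}\,\cE(\rho).
\end{equation}
If $v\not\equiv0$, equality holds if and only if $\{v>0\}$ is a ball up to a set of zero capacity. In that case $v$ is radially symmetric.
\end{theorem}

On a Riemannian manifold with minimal positive Green function $G$, we define $\cE$ with $G(x,y)$ in place of $N(x-y)$.

\begin{theorem}\label{ricci}
Let $(M,g)$ be a complete, connected, nonparabolic manifold of dimension $n\ge3$ with $\Ric\ge0$. Let $f$ be nondecreasing, and let $v$ solve \eqref{eq} in $\Omega\subset M$. Then \eqref{ineq} holds. If equality holds and $v\not\equiv0$, then $M$ is isometric to $\R^n$.
\end{theorem}

\begin{remark}
For the first Dirichlet eigenpair $(\lambda_1,\phi)$ of a domain in $\R^n$, \eqref{ineq} reads
\[
\int_\Omega\int_\Omega\frac{\phi(x)\phi(y)}{|x-y|^{n-2}}\dd x\dd y\ge\frac{n|\mathbb S^{n-1}|}{\lambda_1}\int_\Omega\phi^2\dd x .
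\]
Setting $n=2$ gives exactly the inequality of \cite{PR1}.
\end{remark}

\begin{remark}
When $\Omega$ is a ball, Theorem~\ref{main} says that every solution is radial. This is the case of the Laplacian in \cite{Zhan}. We do not use that result, so we obtain a proof of it by Lions' own method.
\end{remark}

\begin{remark}
Theorem~\ref{ricci} does not require Euclidean volume growth, and no volume ratio enters the constant. We do not know whether the monotonicity of $f$ can be dropped there.
\end{remark}

\subsection{Outline of the proof}
We split $\cE(\rho)$ according to which of $v(x)$ and $v(y)$ is larger. Seen from the level set $\{v=t\}$, the charge in $\{v>t\}$ has the same potential as a single layer of density $|\nabla v|$. By the coarea formula, the level $t$ therefore contributes
\[
2f(t)\int_{\{v=t\}}\int_{\{v=t\}}N(x-y)\frac{|\nabla v(y)|}{|\nabla v(x)|}.
\]
Since $N$ is symmetric, replacing the quotient by $1$ can only decrease this integral. What remains is bounded below by a multiple of $|\{v>t\}|$, by the inequality of Banchoff and Pohl \cite{BP}. Unlike the usual isoperimetric inequality, theirs is linear in the volume in every dimension. This removes the mismatch described above.

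On a manifold we work instead with the superlevel sets of a potential $u$ of $\rho$. We integrate $|\nabla u|^2$ over each level set against the gradient of the torsion function. Bochner's formula gives a differential inequality for this quantity. An exit-time argument then transfers the resulting estimate to the superlevel sets of $v$. Torsion functions of level sets were used for rigidity in planar Euler flows in \cite{GPSY}. As in \cite{FWXZ}, we pass through critical levels by a monotonicity property, so that the singular part of the derivative has a favorable sign.

\subsection{Organization of the paper}
Section~\ref{s2} derives the formula for the deficit, and Section~\ref{s3} proves Theorem~\ref{main}. Section~\ref{s4} contains the level-set inequality on manifolds, from which Theorem~\ref{ricci} is deduced in Section~\ref{s5}. An approximation lemma is proved in Appendix~\ref{app}.

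\section{Level-set geometry and the defect identity}\label{s2}
In Sections~\ref{s2} and~\ref{s3}, $\Omega\subset\R^n$ and $v\not\equiv0$ solves \eqref{eq}. By interior regularity, $v\in W^{2,r}_{\rm loc}(\Omega)$ for all $r<\infty$, so $v\in C^1(\Omega)$. We extend $v$ and $q:=|\nabla v|$ by zero outside $\Omega$. For $0<t<T:=\sup v$, put
\[
E_t:=\{v>t\},\qquad \Gamma_t:=\{v=t,\ q>0\}.
\]
The set $\Gamma_t$ is a $C^1$ hypersurface with unit normal $\nu=-\nabla v/q$. Let $\sigma_t$ be its surface measure. The coarea formula states that
\begin{equation}\label{coarea}
\int gq\dd x=\int_0^T\!\!\int g\dd\sigma_t\dd t\qquad\text{for Borel }g\ge0 .
\end{equation}
Since $\nabla^2v=0$ a.e.\ on $\Omega\cap\{q=0\}$, we also have
\begin{equation}\label{null}
\rho=0\quad\text{a.e. on }\{q=0\}.
\end{equation}

\subsection{Superlevel sets of $v$}

\begin{lemma}\label{levels}
For almost every $t\in(0,T)$ the following hold.
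\begin{enumerate}
\item $E_t$ has finite perimeter, and $D\1_{E_t}=-\nu\sigma_t$.
\item The measure $q\sigma_t$ is finite, and $-\Delta(v-t)_+=\rho\1_{E_t}-q\sigma_t$ in $\mathcal D'(\R^n)$.
\item At every point of $\Omega$,
\begin{equation}\label{sweep}
N*(\rho\1_{E_t})=(v-t)_++N*(q\sigma_t).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Near a point of $\Gamma_t$, the set $E_t$ is a $C^1$ domain. Hence $|D\1_{E_t}|\ge\sigma_t$, and $D\1_{E_t}=-\nu\sigma_t$ on $\Gamma_t$. The coarea formula for perimeters \cite{Maggi} and \eqref{coarea} show that the total masses of $|D\1_{E_t}|$ and $\sigma_t$ both integrate in $t$ to $\int q<\infty$. This gives (1).

Let $\varphi\in C_c^\infty(\R^n)$, $b\in C_c((0,T))$ and $\beta(s):=\int_0^sb$. Testing \eqref{eq} with $\varphi\beta(v)\in H_0^1(\Omega)$ and using \eqref{coarea}, we find
\[
\int_0^Tb(t)\Bigl[\int_{E_t}\nabla v\cdot\nabla\varphi\dd x+\int\varphi q\dd\sigma_t-\int_{E_t}\rho\varphi\dd x\Bigr]\dd t=0 .
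\]
So the bracket vanishes for a.e.\ $t$. The measure $q\sigma_t$ is finite for a.e.\ $t$ because $q\in L^2$. Letting $\varphi$ range over a countable $C^1$-dense family gives (2).

All terms in (2) have compact support, so convolution with $N$ yields \eqref{sweep} almost everywhere. Two of its terms are continuous in $\Omega$. The third, $N*(q\sigma_t)$, is superharmonic, and so at each point it is the limit of its averages over small balls. Hence \eqref{sweep} holds throughout $\Omega$.
\end{proof}

\subsection{A two-point isoperimetric identity}
For $x\ne y$, let
\[
R_{xy}:=I-2\,\frac{(x-y)\otimes(x-y)}{|x-y|^2}.
\]
The next lemma is the Banchoff--Pohl inequality \cite{BP} with its remainder. The proof is the calibration argument of H\'elein \cite{Helein}, which we include because our sets need not be smooth.

\begin{lemma}\label{bp}
Let $E$ be a bounded set of finite perimeter, with perimeter measure $\sigma$ and outer normal $\nu$. If the left-hand side is finite, then
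\[
\iint N(x-y)\dd\sigma\dd\sigma=\frac n{n-2}|E|+\frac12\iint N(x-y)\,|\nu(x)-R_{xy}\nu(y)|^2\dd\sigma\dd\sigma .
\]
\end{lemma}

\begin{proof}
For $z\ne0$ we have $\Div(|z|^{-n}z\otimes z)=|z|^{-n}z$, and hence
\[
\Div\bigl(|z|^{2-n}I-2|z|^{-n}z\otimes z\bigr)=-n|z|^{-n}z=\frac n{n-2}\nabla|z|^{2-n}.
\]
Thus $\Div_y\bigl(N(x-y)R_{xy}\bigr)=-\frac n{n-2}\nabla_xN(x-y)$.

Fix $x$ with $(N*\sigma)(x)<\infty$; this holds for $\sigma$-a.e.\ $x$. Apply the Gauss--Green formula on $E$ after cutting off the kernel in $B_\varepsilon(x)$. The derivative of the cutoff contributes $O(\varepsilon)$. By dominated convergence,
\[
\int N(x-y)R_{xy}\nu(y)\dd\sigma(y)=-\frac n{n-2}\nabla w(x),\qquad w:=N*\1_E .
\]
The field $\nabla w$ is continuous and has divergence $-\1_E$. By mollification, $-\int\nu\cdot\nabla w\dd\sigma=|E|$. Therefore
\[
\iint N(x-y)\,\nu(x)\cdot R_{xy}\nu(y)\dd\sigma\dd\sigma=\frac n{n-2}|E|.
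\]
Finally, $1=a\cdot b+\frac12|a-b|^2$ for unit vectors $a$ and $b$.
\end{proof}

\subsection{The defect identity}
Define
\[
\delta(t):=\iint N(x-y)\Bigl[\frac{(q(x)-q(y))^2}{q(x)q(y)}+|\nu(x)-R_{xy}\nu(y)|^2\Bigr]\dd\sigma_t\dd\sigma_t\in[0,\infty].
\]

\begin{proposition}\label{defect}
With the convention $0\cdot\infty=0$,
\begin{equation}\label{identity}
\cE(\rho)=\frac{2n}{n-2}\int_\Omega F(v)\dd x+\int_0^Tf(t)\delta(t)\dd t .
\end{equation}
\end{proposition}

\begin{proof}
On each level set of $v$ we have $q=0$ a.e. By \eqref{null}, the pairs with $v(x)=v(y)$ therefore do not contribute to $\cE(\rho)$. By symmetry and \eqref{null},
\[
\cE(\rho)=2\int_{\{q>0\}}\rho(x)\int_{\{v>v(x)\}}N(x-y)\rho(y)\dd y\dd x .
\]
Apply \eqref{coarea} in $x$. On $\Gamma_t$ we have $\rho=f(t)$, and by \eqref{sweep} the inner integral equals $N*(q\sigma_t)$. Hence
\begin{align*}
\cE(\rho)&=2\int_0^Tf(t)\iint N(x-y)\frac{q(y)}{q(x)}\dd\sigma_t\dd\sigma_t\dd t\\
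&=\int_0^Tf(t)\iint N(x-y)\Bigl[2+\frac{(q(x)-q(y))^2}{q(x)q(y)}\Bigr]\dd\sigma_t\dd\sigma_t\dd t,
\end{align*}
where the second line follows by symmetrizing in $x$ and $y$. Since $\cE(\rho)<\infty$, Lemma~\ref{bp} applies to $E_t$ for a.e.\ $t$ with $f(t)>0$. It gives \eqref{identity}, because $\int_0^Tf(t)|E_t|\dd t=\int_\Omega F(v)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}
Inequality \eqref{ineq} follows from Proposition~\ref{defect}. It remains to identify the cases of equality.

\subsection{Rigidity via the vanishing of $\delta$}

\begin{lemma}\label{sphere}
Let $t$ be as in Lemma~\ref{levels}, and suppose that $\delta(t)=0$. Then $E_t$ is a ball up to a null set, $\sigma_t$ is the surface measure of that ball, and $q$ is constant on $\Gamma_t$.
\end{lemma}

\begin{proof}
The set $E_t$ is bounded and has positive measure, so $\sigma_t\ne0$. The integrand defining $\delta(t)$ is continuous off the diagonal of $\Gamma_t\times\Gamma_t$, and hence vanishes there. Thus $q$ is constant on $\Gamma_t$, and
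\[
\nu(x)-\nu(y)=\kappa(x,y)(x-y)
\]
for a symmetric scalar function $\kappa$. Summing around a nondegenerate triangle shows that $\kappa$ has the same value on its three sides. The hypersurface $\Gamma_t$ is not contained in finitely many lines, so $\kappa$ is constant.

Since $\int\nu\dd\sigma_t=0$, the normal is not constant, and so $\kappa\ne0$. Therefore $\nu(x)=\kappa(x-c)$ for some $c$, and $\Gamma_t$ lies on the sphere $|x-c|=1/|\kappa|$. By Lemma~\ref{levels}(1), $\1_{E_t}$ is a.e.\ constant on each side of this sphere. The assertions follow.
\end{proof}

\begin{proposition}\label{rigid}
If equality holds in \eqref{ineq}, then $\{v>0\}$ is a ball up to a set of zero capacity, and $v$ is radial.
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to one component.}
Inequality \eqref{ineq} holds separately on each component of $\Omega$. Its left-hand side is additive, while two components carrying charge have positive mutual energy. Hence $\rho=0$ a.e., and so $v=0$, on all components but one. We may therefore assume that $\Omega$ is connected. Then $v>0$ in $\Omega$ by the strong maximum principle.

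\emph{Step 2. The density is radial.}
Let $A$ be the set of levels $t$ as in Lemma~\ref{levels} with $f(t)>0$ and $\delta(t)=0$. By \eqref{identity}, $f=0$ a.e.\ on $(0,T)\setminus A$. Also $|A|>0$, since equality gives $\int F(v)>0$. For $t\in A$, let $B_t$ be the ball of Lemma~\ref{sphere} and $c(t)$ its center.

By \eqref{coarea} and \eqref{null}, $\rho\dd x$ is a superposition of uniform measures on the spheres $\partial B_t$, $t\in A$, with masses $m(t)\dd t$. Here $m(t):=f(t)\int q^{-1}\dd\sigma_t$. Set $m=0$ and $c=0$ off $A$. Then
\[
Q(t):=\int_{E_t}\rho\dd x=\int_t^Tm(s)\dd s,\qquad Z(t):=\int_{E_t}x\rho\dd x=\int_t^Tm(s)c(s)\dd s .
\]
Test Lemma~\ref{levels}(2) with affine functions. This gives $Q(t)=\int q\dd\sigma_t>0$ for a.e.\ $t$, so $Q>0$ on $(0,T)$. It also gives $Z(t)=Q(t)c(t)$ for $t\in A$. The locally absolutely continuous function $Z/Q$ therefore satisfies
\[
(Z/Q)'=m\,(Z-Qc)/Q^2=0\quad\text{a.e.}
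\]
So the balls $B_t$ are concentric, and $\rho$ is radial.

\emph{Step 3. The domain is a ball.}
The potential $u:=N*\rho$ is $C^1$, positive and radially nonincreasing, and it tends to zero at infinity. Fix $t\in A$. By Newton's theorem, $N*(q\sigma_t)$ and $N*(\rho\1_{\R^n\setminus E_t})$ are constant in $B_t$. By \eqref{sweep}, $u-v$ is constant on the open set $E_t$. Being harmonic in $\Omega$, it equals a constant $\gamma$ on all of $\Omega$. The weak maximum principle gives $\gamma\ge\inf_\Omega u>0$.

Thus $B:=\{u>\gamma\}$ is a ball containing $\Omega$. In $B$ we have $\1_\Omega=v/(u-\gamma)\in H^1_{\rm loc}(B)$, which forces $\1_\Omega=1$ a.e. Hence $v=(u-\gamma)_+$ a.e.\ in $\R^n$. The quasicontinuous representative of a function in $H_0^1(\Omega)$ vanishes quasi-everywhere outside $\Omega$; see \cite[Chapter~3]{HP}. As $u-\gamma>0$ in $B$, the set $B\setminus\Omega$ has zero capacity.
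\end{proof}

\subsection{Pohozaev identity}
Conversely, suppose that $\{v>0\}$ equals a ball $B=B_R(0)$ up to a set of zero capacity. Then $\rho=0$ a.e.\ outside $B$, and $v$ solves \eqref{eq} in $B$. In particular, $v\in W^{2,r}(B)$ for all $r<\infty$. We do not assume that $v$ is radial.

Let $\sigma$ be the surface measure of $\partial B$, and now write $q=-\partial_\nu v$ on $\partial B$. Since $\nabla F(v)=f(v)\nabla v$ a.e., multiplying the equation by $x\cdot\nabla v$ gives
\begin{equation}\label{poh}
2n\int_BF(v)\dd x=(n-2)\int_B|\nabla v|^2\dd x+R\int q^2\dd\sigma .
\end{equation}
On the other hand, $N*\rho=v+N*(q\sigma)$, so
\[
\cE(\rho)=\int_B|\nabla v|^2\dd x+\iint N(x-y)q(x)q(y)\dd\sigma\dd\sigma .
\]
We have $N*\sigma=R/(n-2)$ on $\partial B$ and $2q(x)q(y)\le q(x)^2+q(y)^2$. The double integral is therefore at most $\frac R{n-2}\int q^2\dd\sigma$. With \eqref{poh}, this is the reverse of \eqref{ineq}. So equality holds, and $v$ is radial by Proposition~\ref{rigid}. Theorem~\ref{main} is proved. \qed

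\section{A level-set inequality under nonnegative Ricci curvature}\label{s4}
From now on $M$ is as in Theorem~\ref{ricci}.

\subsection{The torsion function}
Let $U\subset M$ be a bounded open set with smooth boundary, outer normal $\nu$ and mean curvature $H=\Div_{\partial U}\nu$. Let $p$ solve $-\Delta p=1$ in $U$ with $p=0$ on $\partial U$, and set $\omega:=-\partial_\nu p>0$.

For a function $\varphi$ on $\partial U$, let $\tilde\varphi$ be its harmonic extension and $\cN\varphi:=\partial_\nu\tilde\varphi$. Green's formula shows that $\cN$ is symmetric and that
\begin{equation}\label{hm}
\int_{\partial U}\varphi\,\omega=\int_U\tilde\varphi .
\end{equation}
By the maximum principle,
\begin{equation}\label{sub}
\cN(w|_{\partial U})\le\partial_\nu w\qquad\text{if $w\in C^\infty(\overline U)$ is subharmonic.}
\end{equation}

The next lemma uses the square root of Weinberger's $P$-function \cite{Weinberger}. For domains in $\R^n$, the inequality appears in \cite[Theorem~8]{Flows}.

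\begin{lemma}\label{dn}
On $\partial U$,
\[
\varepsilon_U:=\frac{n-1}n-H\omega-\cN\omega\ge0 .
\]
If $\varepsilon_U\equiv0$, then each component of $U$ is isometric to a Euclidean ball.
\end{lemma}

\begin{proof}
Let $P:=|\nabla p|^2+\frac2np$, which is positive on $\overline U$, and let $S:=\nabla^2p+\frac1ng$. Then $\nabla P=2S\nabla p$, and Bochner's formula gives $\Delta P\ge2|S|^2$. Hence
\[
\Delta\sqrt P\ge P^{-3/2}\bigl(P|S|^2-|S\nabla p|^2\bigr)\ge\frac2n\,p\,P^{-3/2}|S|^2\ge0 .
\]
On $\partial U$ we have $\sqrt P=\omega$ and $\nabla^2p(\nu,\nu)=H\omega-1$. Therefore
\[
\partial_\nu\sqrt P=-S(\nu,\nu)=\frac{n-1}n-H\omega,
\]
and \eqref{sub} gives $\varepsilon_U\ge0$.

Moreover, $\int_{\partial U}\varepsilon_U=\int_U\Delta\sqrt P$. So $\varepsilon_U\equiv0$ implies $S\equiv0$. In that case, let $o$ be a maximum point of $p$ in a component, and let $r$ be the distance from $o$. Along geodesics from $o$ we get $p=p(o)-r^2/(2n)$. The component is thus a geodesic ball on which $r^2$ is smooth and $\nabla^2r^2=2g$. In polar coordinates this forces the Euclidean metric.
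\end{proof}

\subsection{Differentiation along the levels}
For the rest of this section, let $\lambda>0$, and let $u\in C^\infty(M)\cap H^1(M)$ satisfy
\begin{equation}\label{hyp}
u>0,\qquad u\to0\text{ at infinity},\qquad|\nabla u|\le Cu,\qquad\varrho:=-\Delta u+\lambda u\ge0 .
\end{equation}
Write $q:=|\nabla u|$, $W:=q^2$ and $U_t:=\{u>t\}$. The regular values of $u$ form an open subset of $(0,\infty)$ of full measure. For a regular value $t$, let $p_t$, $\omega_t$ and $\varepsilon_t$ be the objects associated with $U_t$ above, and define
\[
\Lambda(t):=\int_{\partial U_t}W\omega_t .
\]

\begin{lemma}\label{diff}
At every regular value $t$, the function $\Lambda$ is differentiable and
\[
\Lambda'(t)\le\frac{n-2}n\int_{\partial U_t}q+2\lambda t|U_t|-2\int_{\partial U_t}(\varrho\,\omega_t+\varepsilon_tq).
\]
\end{lemma}

\begin{proof}
Green's formula gives $\Lambda(t)=\int_{U_t}(W+p_t\Delta W)$. The boundary of $U_t$ moves with normal velocity $-1/q$. By Hadamard's formula, $\partial_tp_t$ is therefore the harmonic function with boundary values $-\omega_t/q$. A second application of Green's formula yields
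\[
\Lambda'(t)=-\int_{\partial U_t}q+\int_{U_t}\partial_tp_t\,\Delta W=-\int_{\partial U_t}q+\int_{\partial U_t}\frac{\omega_t}q\bigl(\cN(q^2)-\partial_\nu W\bigr).
\]
Applying \eqref{sub} to $\tilde q^{\,2}$ gives $\cN(q^2)\le2q\,\cN q$. On $\partial U_t$ we have $\nabla u=-q\nu$ and $\Delta u=\nabla^2u(\nu,\nu)-Hq$, so
\[
-\partial_\nu W=2q\,(Hq+\lambda t-\varrho).
\]
Using the symmetry of $\cN$ and $\int_{\partial U_t}\omega_t=|U_t|$, we obtain
\[
\Lambda'(t)\le\int_{\partial U_t}q\,\bigl(2\cN\omega_t+2H\omega_t-1\bigr)+2\lambda t|U_t|-2\int_{\partial U_t}\varrho\,\omega_t .
\]
The definition of $\varepsilon_t$ now gives the claim.
\end{proof}

The following bound controls $\Lambda$ across critical values.

\begin{lemma}\label{cross}
For each $a_0>0$ there is $L$ such that $\Lambda(b)\le\Lambda(a)+L(b-a)$ for all regular values $b>a\ge a_0$.
\end{lemma}

\begin{proof}
On the compact set $\overline{U_{a_0}}$ we have $|\nabla W|\le C_0q$ and $|\Delta u|+|\Delta W|\le C_0$ for some $C_0>0$. Let $0<\eta\le1/(2C_0)$ and $\theta(\tau):=(1-\tau/\eta)_+^3$. In $U_a$, define
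\[
\Psi:=W\theta(\tau),\qquad\tau:=\frac{u-a}W,
\]
with $\Psi:=0$ where $W=0$. This function vanishes near each critical point of $u$ in $U_a$, so it is $C^2$. Where $\tau<\eta$, we have $|\nabla u-\tau\nabla W|\ge q/2$, and hence
\begin{align*}
\Delta\Psi&=\theta''\,\frac{|\nabla u-\tau\nabla W|^2}W+\theta'\Delta u+(\theta-\tau\theta')\Delta W\\
&\ge\Bigl(1-\frac\tau\eta\Bigr)\Bigl(\frac3{2\eta^2}-\frac{3C_0}\eta-4C_0\Bigr).
\end{align*}
Fix $\eta$, depending only on $C_0$, so small that the last factor is positive. Then $\Psi$ is subharmonic in $U_a$, and $W-3(u-a)/\eta\le\Psi\le W$.

Let $h_t\ge0$ be the harmonic extension of $W|_{\partial U_t}$ to $U_t$. The maximum principle gives $\Psi\le h_a$. Thus $W\le h_a+3(b-a)/\eta$ on $\partial U_b$, and so $h_b\le h_a+3(b-a)/\eta$ in $U_b$. By \eqref{hm}, $\Lambda(t)=\int_{U_t}h_t$. The lemma follows with $L=3|U_{a_0}|/\eta$.
\end{proof}

\begin{proposition}\label{master}
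Under \eqref{hyp},
\[
\int_0^\infty\!\!\int_{\partial U_t}(\varrho\,\omega_t+\varepsilon_tq)\dd t\le\frac{n-2}{2n}\int_M|\nabla u|^2+\frac\lambda2\int_Mu^2 .
\]
\end{proposition}

\begin{proof}
Fix a regular value $a$. By Lemma~\ref{cross}, $\Lambda(t)-Lt$ extends from the regular values to a nonincreasing function on $[a,\infty)$. The singular part of its derivative is thus nonpositive. Since $\Lambda(t)=0$ for $t>\max u$, we get $-\Lambda(a)\le\int_a^\infty\Lambda'(t)\dd t$. Lemma~\ref{diff} and the coarea formula then give
\[
2\int_a^\infty\!\!\int_{\partial U_t}(\varrho\,\omega_t+\varepsilon_tq)\dd t\le\Lambda(a)+\frac{n-2}n\int_M|\nabla u|^2+\lambda\int_Mu^2 .
\]
Finally, $\Lambda(a)\le C^2a^2|U_a|$ by \eqref{hyp}. This tends to zero with $a$, because $u\in L^2$.
\end{proof}

\subsection{An exit-time estimate}
For a bounded open set $D$, let $G_D$ be the inverse of the Dirichlet Laplacian $-\Delta$ on $D$.

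\begin{lemma}\label{exit}
Under \eqref{hyp}, every bounded open set $D\subset M$ satisfies
\[
\int_0^\infty\!\!\int_{\partial U_t}\1_D\,\omega_t\dd t\ge\int_DG_D(-\Delta u).
\]
\end{lemma}

\begin{proof}
Let $X$ be the diffusion generated by $\Delta$. Its exit times $\tau_D$ from $D$ and $\tau_t$ from $U_t$ are almost surely finite. Formula \eqref{hm} says that, for regular $t$,
\[
\int_{\partial U_t}\1_D\,\omega_t=\int_{U_t}\mathbb P_z(X_{\tau_t}\in D)\dd z .
\]
Start the process at $z\in D$. If $u(X_{\tau_D})<t<u(z)$, then $z\in U_t$, and the path leaves $U_t$ strictly before it leaves $D$. Hence $X_{\tau_t}\in D$. By Tonelli's theorem,
\[
\int_0^\infty\!\!\int_{\partial U_t}\1_D\,\omega_t\dd t\ge\int_D\mathbb E_z\bigl[u(z)-u(X_{\tau_D})\bigr]\dd z .
\]
By Dynkin's formula, the expectation equals $G_D(-\Delta u)(z)$.
\end{proof}

\section{Proof of Theorem \ref{ricci}}\label{s5}
We may assume that $v\not\equiv0$. Let $K$, $\rho_i$, $\lambda_i$ and $u_i$ be associated with $\rho=f(v)\1_\Omega$ as in Appendix~\ref{app}. Denote by $\mathcal D_i\ge0$ the term $\int_0^\infty\int_{\partial U_t}\varepsilon_tq\dd t$ of Proposition~\ref{master}, computed for $u_i$.

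\subsection{The inequality}
Consider a step function
\[
f_0=\sum_{j=1}^ka_j\1_{(b_j,\infty)}\le f,\qquad a_j\ge0,\quad b_j>0 .
\]
The sets $D_j:=\{x\in\Omega:v(x)>b_j\}$ are open, and $\rho\ge\sum_ja_j\1_{D_j}$. Choose open sets $D_j'\Subset D_j$. For large $i$ we have $\rho_i\ge\sum_ja_j\1_{D_j'}$. Proposition~\ref{master} and Lemma~\ref{exit} then give
\[
\sum_ja_j\int_{D_j'}G_{D_j'}(\rho_i-\lambda_iu_i)+\mathcal D_i\le\frac{n-2}{2n}\int_M|\nabla u_i|^2+\frac{\lambda_i}2\int_Mu_i^2 .
\]
Let $i\to\infty$, using Lemma~\ref{approx}, and then let $D_j'$ increase to $D_j$.

The function $(v-b_j)_+$ vanishes quasi-everywhere outside $D_j$, so it belongs to $H_0^1(D_j)$. Therefore $G_{D_j}\rho=(v-b_j)_+$. With $F_0(s):=\int_0^sf_0$, we obtain
\[
\int_\Omega F_0(v)+\limsup_{i\to\infty}\mathcal D_i\le\frac{n-2}{2n}\cE(\rho).
\]
Since $f$ is nondecreasing, such functions $F_0$ approximate $F$ uniformly on $[0,\sup v]$. The numbers $\mathcal D_i$ do not depend on $f_0$. Hence
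\begin{equation}\label{final}
\int_\Omega F(v)+\limsup_{i\to\infty}\mathcal D_i\le\frac{n-2}{2n}\cE(\rho),
\end{equation}
which proves \eqref{ineq}.

\subsection{Vanishing of the defect}
Suppose that equality holds in \eqref{ineq}. Then $\mathcal D_i\to0$ by \eqref{final}. The function $u=G\rho$ is smooth outside $K$, so almost every $t\in(0,\min_Ku)$ is a regular value.

For such $t$, Lemma~\ref{approx} shows that the sets $\{u_i>t\}$ stay in a fixed compact set and converge smoothly to $\{u>t\}$. By Schauder estimates, the corresponding boundary integrals of $\varepsilon_tq$ converge as well. Fatou's lemma now gives $\varepsilon_{\{u>t\}}\equiv0$ for almost every $t\in(0,\min_Ku)$.

By Lemma~\ref{dn}, the components of these sets are Euclidean balls. Since $u>0$, every compact connected subset of $M$ lies in one of them. Thus $M$ is flat and simply connected. Being complete, it is isometric to $\R^n$. \qed

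\appendix
\section{Resolvent estimates}\label{app}
Let $M$ be as in Theorem~\ref{ricci}. We use two classical facts.
\begin{itemize}
\item The Green function satisfies $G(x,y)\le C_n\int_{d(x,y)}^\infty r\,|B_r(x)|^{-1}\dd r<\infty$ for $x\ne y$ \cite{LY}. In particular, for compact $K$, the potential $G\1_K$ is bounded and tends to zero at infinity.
\item If $\Ric\ge0$, a positive harmonic function $h$ on $B_r(x)$ satisfies $|\nabla h(x)|\le C_nh(x)/r$ \cite{CY}.
\end{itemize}

Let $\rho\ge0$ be bounded, with bounded support, and not a.e.\ zero. Mollify $\rho$ in finitely many charts at scale $1/i$, and glue the results with a partition of unity. This gives smooth, uniformly bounded functions $\rho_i\ge0$, supported in a fixed compact set $K$, with $\rho_i\to\rho$ in $L^r$ for all $r<\infty$. Each value $\rho_i(x)$ is an average of $\rho$ over a ball of radius $O(1/i)$ about $x$. Choose $\lambda_i\downarrow0$, and set
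\[
u_i:=(\lambda_i-\Delta)^{-1}\rho_i,\qquad u:=G\rho .
\]

\begin{lemma}\label{approx}
The functions $u_i$ have the following properties.
\begin{enumerate}
\item $u_i\le C\,G\1_K$ uniformly in $i$, and each $u_i$ satisfies \eqref{hyp} with $\lambda=\lambda_i$ and $\varrho=\rho_i$.
\item $u_i\to u$ locally uniformly in $M$, and locally smoothly in $M\setminus K$.
\item $\limsup_i\int|\nabla u_i|^2\le\cE(\rho)$ and $\lambda_i\int u_i^2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u_i$ is smooth, positive and in $H^1(M)$, and $u_i\le G\rho_i\le C\,G\1_K$. On the set
\[
(M\setminus K)\times\{|s|<\pi/(2\sqrt{\lambda_i})\}\subset M\times\R,
\]
the function $u_i(x)\cos(\sqrt{\lambda_i}\,s)$ is positive and harmonic. The gradient estimate bounds $|\nabla u_i|/u_i$ at distance greater than $1$ from $K$. On the remaining compact set the quotient is bounded by continuity. This proves (1).

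Next, $|u_i-(\lambda_i-\Delta)^{-1}\rho|\le G|\rho_i-\rho|$. The right-hand side tends to zero locally uniformly, because $G(x,y)\le Cd(x,y)^{2-n}$ on compact sets. The continuous functions $(\lambda_i-\Delta)^{-1}\rho$ increase to the continuous function $u$. Dini's theorem and interior elliptic estimates give (2).

The same bound on $G$ gives $\cE(\rho_i-\rho)\to0$. For bounded $w$ with bounded support, let $\mu_w$ be its spectral measure for $-\Delta$, so that $\cE(w)=\int s^{-1}\dd\mu_w(s)$. Then
\[
\int|\nabla u_i|^2=\int\frac s{(\lambda_i+s)^2}\dd\mu_{\rho_i}\le\cE(\rho_i)\to\cE(\rho).
\]
Since $\lambda s/(\lambda+s)^2\le\frac14$, we also have
\[
\sqrt{\lambda_i}\,\|u_i\|_{L^2}\le\Bigl(\int\frac{\lambda_is}{(\lambda_i+s)^2}\,\frac{\mathrm d\mu_\rho(s)}s\Bigr)^{1/2}+\frac12\,\cE(\rho_i-\rho)^{1/2}.
\]
The first term tends to zero by dominated convergence, which proves (3).
\end{proof}

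\end{document}
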